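\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\FZip}{F\textup{-Zip}}
\newcommand{\Perf}{\textup{Perf}}
\newcommand{\Modp}[1]{\textup{Mod}^{\textup{perf}}_{#1}}
\newcommand{\uHom}{\underline{\textup{Hom}}}
\newcommand{\op}{\textup{op}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
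\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\gr}{gr}

\title{Derived $F$-zips as filtrations of zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14A30, 14F08 (primary); 14D23, 14F40 (secondary)}
\keywords{Derived algebraic geometry, $F$-zips, moduli of perfect complexes, filtrations}

\begin{document}

\begin{abstract}
We give a short proof of Yaylali's theorem that the stack of derived $F$-zips is locally geometric and locally of finite presentation. The two filtrations of a derived $F$-zip are joined into a single filtration of the zero module. Once the graded pieces are chosen, a derived $F$-zip is then a sequence of mapping cones whose last term vanishes. The proof uses no representability theorem, and it gives the optimal level of geometricity.
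\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Moonen and Wedhorn \cite{MW} defined an $F$-zip to be a vector bundle in characteristic $p>0$ with a descending and an ascending filtration whose graded pieces are identified up to Frobenius twist. The de Rham cohomology of a smooth proper family has this structure if the Hodge cohomology is locally free and the Hodge--de Rham spectral sequence degenerates. Yaylali \cite{Yay} removed these hypotheses by replacing vector bundles with perfect complexes.

\subsubsection*{Derived $F$-zips}
Let $R$ be an $\FF_p$-algebra. A \emph{derived $F$-zip} over an animated $R$-algebra consists of a descending filtration $C^\bullet$ and an ascending filtration $D_\bullet$, both bounded and perfect, an equivalence $\phi\colon\colim C^\bullet\simeq\colim D_\bullet$, and equivalences $\varphi_i\colon(\gr^iC)^{(1)}\simeq\gr^iD$. These objects form a derived stack $\FZip_R$. For integers $a\leq b$ and a finite set $S\subseteq\ZZ$, let $\FZip_R^{[a,b],S}$ be the substack on which $\gr^iC$ has Tor-amplitude in $[a,b]$ for $i\in S$ and vanishes for $i\notin S$. We prove the following.

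\begin{thm}[\textit{cf.} Theorems~\ref{thm bounded} and~\ref{thm main}]\label{thm intro}
The derived stack $\FZip_R$ is locally geometric and locally of finite presentation. More precisely, it is the filtered union of the open substacks $\FZip_R^{[a,b],S}$. Each of these is $(b-a)$-geometric, and is locally of finite presentation both over $R$ and, via $\colim C^\bullet$, over the stack $\Perf_R^{[a,b]}$ of perfect modules of Tor-amplitude in $[a,b]$.
\end{thm}

This is \cite[Theorems~1.2, 3.26 and~3.45]{Yay}, where the bound is $b-a+1$. The bound $b-a$ cannot be lowered (see Remark~\ref{rem sharp}).

The idea is to read the second filtration through its quotients. Suppose that $S\subseteq\{1,\dots,m\}$, and let $M$ be the module underlying both filtrations. Then the two filtrations fit into one chain
\begin{equation}\label{eq chain}
0\longrightarrow C^m\longrightarrow\cdots\longrightarrow C^2\longrightarrow M\longrightarrow M/D_1\longrightarrow\cdots\longrightarrow M/D_{m-1}\longrightarrow 0,
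\end{equation}
from which they can be recovered. With $G_i=\gr^iC$, the fibers of the $2m$ arrows are
\[
G_m[-1],\ \dots,\ G_1[-1],\ G_1^{(1)},\ \dots,\ G_m^{(1)}.
\]
So a derived $F$-zip is obtained as follows. Choose the $G_i$, and start from the zero module. For each entry of the list in turn, choose a map from it to the current module and pass to the cone. Require the last cone to be zero. Each map is a point of a linear stack, and the final requirement is an open condition.

\subsubsection*{Earlier work}
The proof in \cite{Yay} starts from the theorem of To\"en--Vaqui\'e \cite{TVaq} on the stack of perfect modules. It assembles the two filtrations by iterated fiber products of stacks of morphisms, adjoins $\phi$ and the $\varphi_i$ through stacks of equivalences, compares the result with $\FZip_R^{[a,b],S}$ on simplices, and reaches $\FZip_R$ through the substacks of bounded type. Here $\phi$ and the $\varphi_i$ are absorbed into the chain \eqref{eq chain}, one recursion replaces these constructions, and types are not needed. Gardner--Madapusi \cite[Section~8.5]{GM} treat $F$-zips with values in more general stacks, by reduction to the representability of stacks of graded and filtered points. Di~Natale \cite{DN} obtains moduli of filtered perfect complexes from a representability theorem of Lurie--Pridham type. We use none of these results.

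Our ingredients have known origins. Lemma~\ref{lem linear} and Proposition~\ref{prop perf}, and the inductions that prove them, are due to To\"en--Vaqui\'e \cite[Proposition~3.7 and its proof]{TVaq}; see also \cite[Section~5]{AG}. We include the proofs, so that Theorem~\ref{thm intro} does not rest on the geometricity of any other moduli stack. Lemma~\ref{lem quotients} is an elementary case of the rotation symmetry of Waldhausen's $S$-construction, studied by Dyckerhoff--Kapranov \cite{DK} and Lurie \cite{Rot}. Filtrations of the zero object also appear, under the name \emph{boomerangs}, in \cite{Boom}, where their moduli on a curve of genus one are studied together with those of doubly filtered sheaves. Our contribution is the resulting description of derived $F$-zips (Proposition~\ref{prop unzip}) and its use to prove Theorem~\ref{thm intro}.

\subsection*{Structure of this paper}
Section~\ref{sec DAG} lists the foundational facts that we use and treats linear stacks and the stack of perfect modules. Section~\ref{sec zips} constructs the chain \eqref{eq chain} and proves the theorem.

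\subsection*{Notation}
We use $\infty$-categories as in \cite{HTT,HA}, and homological indexing. A \emph{derived stack} is an \'etale sheaf of spaces on animated $R$-algebras. We write $\Modp{A}$ for the stable $\infty$-category of perfect $A$-modules, and we abbreviate ``locally of finite presentation'' to \emph{lfp}. We often use that a fiber sequence in a stable $\infty$-category is determined, up to contractible choice, by either of its two maps \cite[Remark~1.1.1.7]{HA}.

\section{Overview of derived algebraic geometry}\label{sec DAG}

In this section, $R$ may be any commutative ring.

\subsection{Modules over animated rings}
A perfect $A$-module $M$ has \emph{Tor-amplitude in} an interval $J\subseteq\ZZ$ if the complex $M\otimes_A\pi_0A$ does. We allow $J=\emptyset$, which means $M\simeq0$. We need the following standard facts. For the first two, see \cite[Proposition~2.22]{TVaq} or \cite[Proposition~2.13]{AG}.

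\begin{enumerate}[label=(P\arabic*),ref=P\arabic*]
\item\label{P1} Every perfect module has Tor-amplitude in a finite interval. Tor-amplitude in $J$ is preserved by base change and by extensions. If $M$ and $N$ have Tor-amplitude in $[a,b]$ and $[c,d]$, then $M$ is $a$-connective and $M^\vee\otimes N$ has Tor-amplitude in $[c-b,d-a]$. Tor-amplitude in $[0,0]$ means finite projective.

\item\label{P2} If $M$ has Tor-amplitude in $[a,b]$ with $a<b$, then there is a map $A^r[a]\to M$ whose cofiber has Tor-amplitude in $[a+1,b]$. (Choose generators of $\pi_aM$.)

\item\label{P3} There is an open set $U\subseteq\Spec\pi_0A$ such that $M\otimes_AB$ has Tor-amplitude in $J$ if and only if $\Spec\pi_0B$ maps into $U$. (Near a prime $\mathfrak p$, the complex $M\otimes_A\pi_0A$ is represented by free modules of ranks $\dim\pi_i(M\otimes_A\kappa(\mathfrak p))$, by \cite[Tag~0BCD]{Stacks}. So $U$ is the set of primes at which these ranks vanish for $i\notin J$.)

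\item\label{P4} The functor $A\mapsto\Modp{A}$ satisfies flat descent. (Modules do by \cite[Corollary~D.6.3.3]{SAG}, and the perfect ones are the dualizable ones.)
\end{enumerate}

Thus $\Perf_R\colon A\mapsto(\Modp{A})^\simeq$ is a derived stack, and the modules of Tor-amplitude in $[a,b]$ form an open substack $\Perf_R^{[a,b]}$. A \emph{perfect module on} a derived stack $T$ is a morphism $T\to\Perf_R$.

\subsection{Geometric stacks}
Our conventions are those of \cite[Definition~1.3.3.1]{TV} and \cite{Yay}. The $(-1)$-geometric stacks are the affine derived schemes. A morphism is \emph{$n$-geometric} if its base change to every affine derived scheme is an $n$-geometric stack. For $n\geq0$, a derived stack $X$ is \emph{$n$-geometric} if its diagonal is $(n-1)$-geometric and it has an \emph{$n$-atlas}, that is, a family of smooth $(n-1)$-geometric morphisms $\Spec A_i\to X$ that is jointly an effective epimorphism. A geometric morphism is \emph{smooth}, resp.\ \emph{lfp}, if its base change to every affine has an atlas that is smooth, resp.\ lfp, over that affine. Finally, $X$ is \emph{locally geometric} (and lfp) if it is a filtered colimit of open substacks that are geometric (and lfp).

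We use only the following formal properties (see \cite[Proposition~1.3.3.3 and Section~1.3.6]{TV}). An $n$-geometric morphism is $(n+1)$-geometric. The $n$-geometric morphisms, the smooth ones and the lfp ones are each stable under composition and base change. Open immersions are $0$-geometric, smooth and lfp.

For perfect modules $P$ and $Q$ on $T$, let $\uHom(P,Q)\to T$ be the \emph{linear stack} whose fiber over $t\in T(A)$ is $\Map_A(P_t,Q_t)$.

\begin{lem}\label{lem linear}
Let $d\geq0$, and suppose that $E=P^\vee\otimes Q$ has Tor-amplitude $\leq d$. Then $\uHom(P,Q)\to T$ is $(d-1)$-geometric and lfp. It is smooth if $E$ has Tor-amplitude in $[0,d]$.
\end{lem}

\begin{proof}
We may assume that $T=\Spec A$, so that the stack in question is $\VV(E)\colon B\mapsto\Omega^\infty(E\otimes_AB)$. If $d=0$, then $E^\vee$ is connective and $\VV(E)=\Spec\Sym_A(E^\vee)$. This is lfp because $E^\vee$ is compact, and it is smooth if $E$ is finite projective.

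Let $d>0$. Repeated use of \eqref{P2} gives a fiber sequence $E'\to E\to E''$ of perfect modules, where $E'$ has Tor-amplitude $\leq0$ and $E''$ has Tor-amplitude in $[1,d]$. If $E$ has Tor-amplitude in $[0,d]$, we can take $E'$ free. The spaces $\VV(E'')(B)$ are connected, so every $B$-point of $\VV(E)$ lifts along $q\colon\VV(E')\to\VV(E)$. Translation by a lift identifies the base change of $q$ along that point with $\VV(E''[-1]\otimes_AB)$, which is smooth and $(d-2)$-geometric by induction. Hence $q$ is a $(d-1)$-atlas. Its source is affine and lfp, and is smooth if $E'$ is free.

The diagonal of $\VV(E)$ over $A$ is the base change of the zero section along the difference map. The zero section is the composite of the affine morphism $\Spec A\to\VV(E')$ with $q$, so it is $(d-2)$-geometric.
\end{proof}

\subsection{The stack of perfect modules}

\begin{prop}\label{prop perf}
The derived stack $\Perf_R^{[a,b]}$ is $(b-a)$-geometric and lfp, and its diagonal is lfp.
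\end{prop}

\begin{proof}
We use induction on $w=b-a$. For $w=0$ the stack is $\coprod_r\mathrm{BGL}_r$. Its diagonal is smooth and affine, and the free modules give an atlas. Let $w\geq1$.

The fiber of the diagonal over $(M,N)$ is the locus in $\uHom(M,N)$ where the cofiber vanishes. By \eqref{P3} and Lemma~\ref{lem linear}, it is $(w-1)$-geometric and lfp.

For $r\geq0$, let $U_r$ be the stack of fiber sequences $N[-1]\to\Ocal^r[a]\to M$ in which $N$ has Tor-amplitude in $[a+1,b]$. Then $M$ has Tor-amplitude in $[a,b]$. Keeping the first map identifies $U_r$ with $\uHom(N[-1],\Ocal^r[a])$ over $\Perf_R^{[a+1,b]}$. By Lemma~\ref{lem linear} with $d=0$ and by induction, $U_r$ is $(w-1)$-geometric and lfp. Keeping the second map identifies $U_r$ with an open substack of $\uHom(\Ocal^r[a],M)$ over $\Perf_R^{[a,b]}$. By Lemma~\ref{lem linear} with $d=w$, the morphism $U_r\to\Perf_R^{[a,b]}$ is smooth and $(w-1)$-geometric. These morphisms are jointly surjective by \eqref{P2}. Composing them with atlases of the $U_r$ gives a $w$-atlas by lfp affines.
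\end{proof}

\section{Derived $F$-zips}\label{sec zips}

From now on, $R$ is an $\FF_p$-algebra. The Frobenius of an animated $\FF_p$-algebra $A$ is natural in $A$. Hence $M\mapsto M^{(1)}\coloneqq M\otimes_{A,\mathrm{Frob}}A$ is an endomorphism of $\Perf_R$ that preserves Tor-amplitude. We need nothing else about the Frobenius.

\subsection{Filtrations}
Let $\Ccal$ be a stable $\infty$-category. An \emph{ascending filtration} is a functor $D_\bullet\colon\ZZ\to\Ccal$, and its graded pieces are $\gr^iD=\cofib(D_{i-1}\to D_i)$. It is \emph{bounded} if $D_i\simeq0$ for $i\ll0$ and $\gr^iD\simeq0$ for $i\gg0$. Reversing the indices gives the same notions for \emph{descending filtrations} $C^\bullet\colon\ZZ^{\op}\to\Ccal$, with $\gr^iC=\cofib(C^{i+1}\to C^i)$.

A \emph{chain of length $m$} is a functor $X\colon\Delta^m\to\Ccal$. We put $\fib_iX\coloneqq\fib(X_{i-1}\to X_i)$. The next lemma says that a filtration can be recovered from its quotients.

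\begin{lem}\label{lem quotients}
The rule $Y_i=\cofib(D_i\to D_m)$ defines an equivalence from chains $D$ of length $m$ with $D_0\simeq0$ to chains $Y$ of length $m$ with $Y_m\simeq0$. Under it,
\[
Y_0\simeq D_m\qquad\text{and}\qquad\fib_iY\simeq\cofib(D_{i-1}\to D_i).
\]
All these equivalences are natural with respect to exact functors in $\Ccal$.
\end{lem}

\begin{proof}
Consider the $\infty$-category of fiber sequences $D\to K\to Y$ in $\Fun(\Delta^m,\Ccal)$ such that $D_0\simeq0$, $Y_m\simeq0$, and all transition maps of $K$ are equivalences. The condition $Y_m\simeq0$ says that $D\to K$ is the canonical map to the constant chain on $\colim D=D_m$. So remembering only $D$ is an equivalence onto the chains with $D_0\simeq0$. Dually, the condition $D_0\simeq0$ says that $K\to Y$ is the canonical map from the constant chain on $\lim Y=Y_0$. So remembering only $Y$ is an equivalence onto the chains with $Y_m\simeq0$.

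We have $Y_0\simeq K_0\simeq K_m\simeq D_m$. The exact functor $\fib_i$ kills $K$, which gives $\fib_iY\simeq(\fib_iD)[1]\simeq\cofib(D_{i-1}\to D_i)$. Exact functors preserve the fiber sequences and the conditions above, whence the naturality.
\end{proof}

\subsection{Derived $F$-zips over affine schemes}

\begin{defi}[{\cite[Definitions~3.15 and~3.24]{Yay}}]
For an animated $R$-algebra $A$, let $\FZip_R(A)$ be the space of tuples $(C^\bullet,D_\bullet,\phi,\varphi_\bullet)$ consisting of
\begin{itemize}
\item a bounded descending filtration $C^\bullet$ and a bounded ascending filtration $D_\bullet$ in $\Modp{A}$,
\item an equivalence $\phi\colon\colim C^\bullet\simeq\colim D_\bullet$, and
\item equivalences $\varphi_i\colon(\gr^iC)^{(1)}\simeq\gr^iD$ for all $i\in\ZZ$.
\end{itemize}
For $a\leq b$ and a finite set $S\subseteq\ZZ$, the subspace $\FZip_R^{[a,b],S}(A)$ is defined by requiring $\gr^iC$ to have Tor-amplitude in $[a,b]$ for $i\in S$ and to vanish for $i\notin S$.
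\end{defi}

These functors are derived stacks. Indeed, diagrams of perfect modules and equivalences between them satisfy descent by \eqref{P4}. The conditions on Tor-amplitude are local by \eqref{P3}, and boundedness is local because every cover has a finite refinement.

Fix $a\leq b$ and $S$. After translating the indices, we may assume that $S\subseteq\{1,\dots,m\}$ for some $m\geq1$.

\begin{construction}\label{constr tower}
Let $T_0\coloneqq\prod_{i\in S}\Perf_R^{[a,b]}$. Write $G_i$, for $i\in S$, for the universal modules on $T_0$, and put $G_i=0$ for $i\notin S$. Set
\[
(E_1,\dots,E_{2m})\coloneqq\bigl(G_m[-1],\dots,G_1[-1],\,G_1^{(1)},\dots,G_m^{(1)}\bigr).
\]
For $1\leq k\leq 2m$, let $T_k$ be the stack over $T_0$ that classifies chains $0\simeq X_0\to\dots\to X_k$ of perfect modules together with equivalences $E_j\simeq\fib_jX$ for $1\leq j\leq k$.

To lift a point from $T_{k-1}$ to $T_k$ is to give a fiber sequence $E_k\to X_{k-1}\to X_k$ whose first two terms are prescribed. This is the same as giving its first map. Therefore
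\begin{equation}\label{eq tower}
T_k\simeq\uHom(E_k,X_{k-1})\quad\text{over }T_{k-1}.
\end{equation}
\end{construction}

\begin{prop}\label{prop unzip}
The stack $\FZip_R^{[a,b],S}$ is equivalent to the open substack of $T_{2m}$ on which $X_{2m}\simeq0$. Under this equivalence, $\colim C^\bullet$ corresponds to $X_m$.
\end{prop}

\begin{proof}
The locus $X_{2m}\simeq0$ is open by \eqref{P3}. We rewrite the space $\FZip_R^{[a,b],S}(A)$ in three steps, each of which is an equivalence natural in $A$.

First, $\gr^iC$ and hence $\gr^iD$ vanish for $i\notin\{1,\dots,m\}$, so the $\varphi_i$ for these $i$ carry no data. Bounded filtrations with this vanishing property are exactly the left Kan extensions of chains
\[
0\simeq C^{m+1}\to C^m\to\dots\to C^1\qquad\text{and}\qquad0\simeq D_0\to D_1\to\dots\to D_m,
\]
where the Kan extension adds zeros on the left and identities on the right. By \cite[Proposition~4.3.2.15]{HTT}, we may replace the filtrations with these chains. Their colimits are $C^1$ and $D_m$.

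Second, we replace $D$ with the chain $Y$ of Lemma~\ref{lem quotients}. Then $\phi$ becomes an equivalence $C^1\simeq Y_0$, and $\varphi_i$ becomes an equivalence $(\gr^iC)^{(1)}\simeq\fib_iY$.

Third, $\Delta^{2m}$ is the pushout of two copies of $\Delta^m$ along the last vertex of one and the first vertex of the other, in the $\infty$-category of $\infty$-categories. So the triple $(C,\phi,Y)$ is the same as a single chain
\[
X=\bigl(C^{m+1}\to\dots\to C^1\simeq Y_0\to\dots\to Y_m\bigr)
\]
with $X_0\simeq0\simeq X_{2m}$. It satisfies $\fib_{m+1-i}X\simeq(\gr^iC)[-1]$ and $\fib_{m+i}X\simeq\fib_iY$ for $1\leq i\leq m$.

A module $G_i$ together with an equivalence $G_i[-1]\simeq\fib_{m+1-i}X$ is a contractible choice, so we may add these to the data. The conditions on the $\gr^iC$ then say that $(G_i)_i\in T_0(A)$, and the $\varphi_i$ are equivalences $G_i^{(1)}\simeq\fib_{m+i}X$. These are precisely the data of a point of $T_{2m}(A)$ with $X_{2m}\simeq0$.
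\end{proof}

\begin{thm}\label{thm bounded}
The derived stack $\FZip_R^{[a,b],S}$ is $(b-a)$-geometric and lfp. The morphism $\FZip_R^{[a,b],S}\to\Perf_R^{[a,b]}$ given by $\colim C^\bullet$ is lfp.
\end{thm}

\begin{proof}
The module $X_k$ is an iterated extension of $E_1[1],\dots,E_k[1]$. For $k\leq m$, the modules $E_k$ and $X_{k-1}$ therefore have Tor-amplitude in $[a-1,b-1]$ and $[a,b]$. For $k>m$, they have Tor-amplitude in $[a,b]$ and $[a,b+1]$. In both cases, $E_k^\vee\otimes X_{k-1}$ has Tor-amplitude $\leq b-a+1$. Now consider
\[
\FZip_R^{[a,b],S}\hookrightarrow T_{2m}\longrightarrow\cdots\longrightarrow T_1\longrightarrow T_0\longrightarrow\Spec R.
\]
Every arrow is $(b-a)$-geometric and lfp: the first by Proposition~\ref{prop unzip}, the last by Proposition~\ref{prop perf}, and the others by \eqref{eq tower} and Lemma~\ref{lem linear}. This proves the first claim.

The module $\colim C^\bullet\simeq X_m$ has Tor-amplitude in $[a,b]$. The morphism that it defines is the composite of its graph, which is a base change of the diagonal of $\Perf_R^{[a,b]}$, and a projection, which is a base change of $\FZip_R^{[a,b],S}\to\Spec R$. Both are lfp.
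\end{proof}

\subsection{The substacks $\FZip_R^{[a,b],S}$}
It remains to let $[a,b]$ and $S$ grow.

\begin{thm}\label{thm main}
The derived stack $\FZip_R$ is the filtered colimit of its open substacks $\FZip_R^{[a,b],S}$. In particular, it is locally geometric and locally of finite presentation.
\end{thm}

\begin{proof}
A derived $F$-zip over $A$ has only finitely many non-zero graded pieces $\gr^iC$. By \eqref{P3}, each of them imposes an open condition on $\Spec A$, so $\FZip_R^{[a,b],S}\to\FZip_R$ is an open immersion. By \eqref{P1}, the given derived $F$-zip lies in $\FZip_R^{[a,b],S}(A)$ once $[a,b]$ and $S$ are large enough. Thus $\FZip_R(A)$ is the filtered union of these subspaces for every $A$, and Theorem~\ref{thm bounded} concludes the proof.
\end{proof}

\begin{rem}\label{rem sharp}
If $R\neq0$ and $S\neq\emptyset$, then $\FZip_R^{[a,b],S}$ is not $(b-a-1)$-geometric. By induction on $n$, using the diagonal, an $n$-geometric stack takes $(n+1)$-truncated values on fields. So it suffices to find a non-trivial $\pi_{b-a+1}$ over some field $\kappa$, and we may shrink $S$ to one element. A point is then a module $G$ with an equivalence $G^{(1)}\simeq G$. Take $G=\kappa[a]\oplus\kappa[b]$ with the evident equivalence. As $\Aut(G)$ is $(b-a)$-truncated, $\pi_{b-a+1}$ at this point is the group of Frobenius invariants in $\pi_{b-a}\Aut(G)$. This group is $\FF_p$ if $a<b$ and $\mathrm{GL}_2(\FF_p)$ if $a=b$.
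\end{rem}

\end{document}
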